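\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fp}{\mathrm{f.p.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}

\title[Linear instability of Alexander spirals]{A short proof of linear instability of symmetric logarithmic spiral vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

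\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cie\'slak, Kokocki and O\.za\'nski on linear instability of Alexander spirals with $M\geq3$ branches. The rotation which permutes the branches makes the integrands in the linearized Birkhoff-Rott operator quasi-periodic. Each integral is then given by a single residue, and a growing solution can be written down explicitly.
\end{abstract}

\maketitle

\section{Introduction}

We study the vortex sheet formed by $M\geq3$ equally spaced logarithmic spirals, whose positions and circulations are
\begin{equation}\label{spiral}
Z_m(t,\theta)=t^\mu\ee^{a(\theta-\theta_m)}\ee^{i\theta},\qquad
\Gamma_m(t,\theta)=g\,t^{2\mu-1}\ee^{2a(\theta-\theta_m)},\qquad t>0,\ \theta\in\R.
\end{equation}
Here $\theta_m\coloneqq2\pi m/M$ for $m=0,\ldots,M-1$, and $a>0$, $\mu\in\R$, $g\in\R\setminus\{0\}$. These sheets are due to Alexander \cite{alexander}. They solve the Birkhoff-Rott equation \cite{EG} and the 2D Euler equations \cite{cko_wp} provided that
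\[
a^2+1-2\mu+2a\mu i=-2a^2g\coth(\pi A/M),\qquad\text{where}\quad A\coloneqq-\frac{2ai}{a+i}.
\]
When this relation can be satisfied, it fixes $\mu$ and $g$ in terms of $a$ and $M$. It plays no other role below.

Our starting point is the linearized Birkhoff-Rott equation for a perturbation $\zeta=(\zeta_0,\ldots,\zeta_{M-1})$ of \eqref{spiral}, in the form considered in \cite{cko},
\begin{equation}\label{lin}
\left(t\partial_t\zeta_m-\gamma\,\partial_\theta\zeta_m\right)^*=-\HH_m\zeta,\qquad\gamma\coloneqq\frac{2\mu-1}{2a},\qquad m=0,\ldots,M-1.
\end{equation}
The star stands for complex conjugation and, with $\Delta_{km}\coloneqq\theta_k-\theta_m$,
\begin{equation}\label{def_H}
\HH_m\zeta(\theta)\coloneqq\frac{ag}{\pi i}\,\fp\int_{-\infty}^{\infty}\sum_{k=0}^{M-1}
\frac{(\zeta_m(\theta)-\zeta_k(\sigma+\theta+\Delta_{km}))\,\ee^{2a\sigma}\ee^{-2i\theta}}{(1-\ee^{(a+i)\sigma}\ee^{i\Delta_{km}})^2}\,\dd\sigma.
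\end{equation}
The finite part ``f.p.'' at $\sigma=0$ is recalled in Section~\ref{sec_prelims}. Given $\alpha>0$, we look for solutions
\begin{equation}\label{ansatz}
\zeta_m=\left(X_m(t)\zeta_m^++Y_m(t)\zeta_m^-\right)\ee^{i\theta},\qquad
\zeta_m^\pm(t,\theta)\coloneqq\ee^{\pm i\alpha(2a(\theta-\theta_m)+(2\mu-1)\ln t)},
\end{equation}
with smooth $X_m,Y_m\colon(0,\infty)\to\C$. The instability criterion involves the numbers
\begin{equation}\label{def_c}
c_0\coloneqq\frac{ga(a-i)}{(a+i)^2}\coth\frac{\pi A}{M},\qquad
c^\pm\coloneqq\frac{ga^2(1\pm2i\alpha)}{(a+i)^2}\coth\frac{\pi B_\pm}{M},\qquad
B_\pm\coloneqq-\frac{ia(1\pm2i\alpha)}{a+i},
\end{equation}
which are those of \cite{cko}, since $i/(a+i)=(1+ai)/(1+a^2)$.

\begin{theorem}[Main result]\label{thm_main}
Let $M\geq3$.
\begin{enumerate}
\item[(i)] Suppose that $a,\alpha>0$ and that the points $c_0$, $c^+$, $c^-$ are not collinear, that is,
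\begin{equation}\label{cond}
P\coloneqq(c^--c_0)^*(c^+-c_0)\notin\R.
\end{equation}
Then \eqref{lin} has a solution of the form \eqref{ansatz} with $\|\zeta(t,\cdot)\|_{L^\infty}=Ct^\delta$ for every $t>0$, where $C,\delta>0$ are determined by $a$, $\alpha$ and $M$.
\item[(ii)] There is $\ve_0=\ve_0(M)>0$ such that \eqref{cond} holds whenever $a>1/\ve_0$ and $0<\alpha<\ve_0$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Cie\'slak, Kokocki and O\.za\'nski \cite[Theorem~1.1]{cko}. They prove (i), as a lower bound, for $\alpha\neq1/(2a)$, and they verify \eqref{cond} for large $a$ and $\alpha\neq1/(2a)$ close to $1/(2a)$. Part (ii) covers that range, because $1/(2a)<\ve_0/2$ for $a>1/\ve_0$.

Most of \cite{cko} is spent on evaluating \eqref{def_H}. The finite parts are first converted into principal values by an integration by parts. The contours are then closed by large semicircles, which are estimated sector by sector in three cases. This leaves an infinite series of residues for each branch, and finally a sum over the branches. The argument below needs none of these steps. It applies only to amplitudes $X_m$, $Y_m$ independent of $m$, which are all that the theorem requires, so we do not reprove the more general ODE characterization \cite[Proposition~1.2]{cko}.

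The ansatz \eqref{ansatz}, the splitting of \eqref{def_H} into two integrals and the criterion \eqref{cond} are taken from \cite{cko}, but we use no result of that paper. The Birkhoff-Rott integral of logarithmic spirals was evaluated by residues by Elling and Gnann \cite{EG}, who also exploited the cancellation between the branches at infinity. For the gain of decay from $M$-fold symmetry, see also Elgindi and Jeong \cite{EJ}. The strip contour that we use is the textbook one for Euler's integral $\int_\R\ee^{sx}(1+\ee^x)^{-1}\dd x$, see \cite[Chapter~3]{SS}. We also mention that \eqref{cond} is conjectured in \cite{cko} to hold for almost all $(a,\alpha)$, and that a stronger statement is announced in one version of the preprint of Binz and Coiculescu \cite{BC}. We do not pursue this question.

Our main observation is that the complex translation $\sigma\mapsto\sigma+2\pi i/(M(a+i))$ rotates $\ee^{(a+i)\sigma}$ by $2\pi/M$, and so it permutes the denominators in \eqref{def_H}. Hence, for a Fourier mode, it multiplies each of the two integrands by a constant, and only the pole at $\sigma=0$ has to be examined. This gives the following.

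\begin{proposition}[Action on Fourier modes]\label{prop_modes}
Let $M\geq3$ and $a,\alpha>0$, and denote by $\zeta^\pm\ee^{i\theta}$ the perturbation with components $\zeta_m^\pm\ee^{i\theta}$. Then
\[
\HH_m(\zeta^\pm\ee^{i\theta})=(c_0-c^\pm)\,\zeta_m^\pm\ee^{-i\theta},\qquad m=0,\ldots,M-1.
\]
\end{proposition}

Let us deduce Theorem~\ref{thm_main}(i) from it. By \eqref{cond}, the number $P-\gamma^2$ is not real, so it has a square root $\lambda$ with $\delta\coloneqq\re\lambda>0$. We set
\begin{equation}\label{solution}
\zeta_m\coloneqq\left((\lambda+i\gamma)\,t^\lambda\zeta_m^++(c^+-c_0)^*\,t^{\lambda^*}\zeta_m^-\right)\ee^{i\theta}.
\end{equation}
The operator $t\partial_t-\gamma\partial_\theta$ annihilates $\zeta_m^\pm$, so it multiplies the two terms of \eqref{solution} by $\lambda-i\gamma$ and $\lambda^*-i\gamma$, respectively. Since $\lambda^2+\gamma^2=P$ and $(\zeta_m^\pm)^*=\zeta_m^\mp$, we get
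\[
\left(t\partial_t\zeta_m-\gamma\,\partial_\theta\zeta_m\right)^*
=\left(P^*\,t^{\lambda^*}\zeta_m^-+(c^+-c_0)(\lambda+i\gamma)\,t^\lambda\zeta_m^+\right)\ee^{-i\theta}.
\]
As $P^*=(c^--c_0)(c^+-c_0)^*$, the right-hand side equals $-\HH_m\zeta$ by Proposition~\ref{prop_modes}. Thus $\zeta$ solves \eqref{lin}. Moreover, $\zeta_m^+/\zeta_m^-$ runs over the whole unit circle as $\theta$ varies, and so, for each $m$,
\[
\sup_{\theta\in\R}|\zeta_m(t,\theta)|=Ct^\delta,\qquad C\coloneqq|\lambda+i\gamma|+|c^+-c_0|\geq\delta>0,
\]
as required.

In Section~\ref{sec_prelims} we compute the finite part integral of a quasi-periodic function. We apply this in Section~\ref{sec_modes} to obtain Proposition~\ref{prop_modes}, and we prove Theorem~\ref{thm_main}(ii) in Section~\ref{sec_cond}.

\section{Preliminaries}\label{sec_prelims}

If $f$ is integrable away from $0$ and has at most a double pole at $0$, then its Hadamard finite part integral is
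\begin{equation}\label{def_fp}
\fp\int_{-\infty}^\infty f\,\dd\sigma\coloneqq\lim_{\ve\to0^+}\left(\int_{|\sigma|>\ve}f\,\dd\sigma-\ve\big(f(\ve)+f(-\ve)\big)\right).
\end{equation}
This is linear in $f$ and agrees with \cite[Definition~2.1]{cko}. In \eqref{def_H} it is applied after summing in $k$.

\begin{lemma}[Finite part of a quasi-periodic function]\label{lem_fp}
Let $\im\tau>0$, and let $f$ be a meromorphic function on $\C$ such that $f(\sigma+\tau)=qf(\sigma)$ for a constant $q\neq1$. Suppose that in the strip $|\im\sigma|\leq\frac12\im\tau$ the function $f$ has no pole other than one of order at most two at $0$, and that it decays exponentially as $|\re\sigma|\to\infty$, uniformly in the strip. Then
\[
\fp\int_{-\infty}^\infty f\,\dd\sigma=\pi i\,\frac{1+q}{1-q}\,\res_0f.
\]
\end{lemma}

\begin{proof}
Write $f(\sigma)=p\sigma^{-2}+r\sigma^{-1}+O(1)$ near $0$, and let $I_\pm\coloneqq\int_\R f(x\pm\tau/2)\,\dd x$. By Cauchy's theorem and the decay of $f$, the integral $I_+$ (respectively $I_-$) equals $\int_{|\sigma|>\ve}f\,\dd\sigma$ plus the integral over the small upper (respectively lower) semicircle from $-\ve$ to $\ve$. The semicircle contributes
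\[
-\frac{2p}{\ve}\mp\pi ir+O(\ve)=-\ve\big(f(\ve)+f(-\ve)\big)\mp\pi ir+O(\ve).
\]
Hence the limit $F$ in \eqref{def_fp} exists, and $I_\pm=F\mp\pi ir$. Quasi-periodicity gives $I_+=qI_-$, that is, $F-\pi ir=q(F+\pi ir)$. Solving for $F$ proves the claim.
\end{proof}

\section{Proof of the formula for Fourier modes}\label{sec_modes}

Here we prove Proposition~\ref{prop_modes}. We set $\beta\coloneqq a+i$, $\omega\coloneqq\ee^{2\pi i/M}$, $s_\pm\coloneqq a(1\pm2i\alpha)$ and
\[
R_j(w)\coloneqq\sum_{k=0}^{M-1}\frac{(\omega^kw)^j}{(1-\omega^kw)^2},\qquad j=0,1.
\]
For $\zeta=\zeta^\pm\ee^{i\theta}$, the definition \eqref{ansatz} gives
\[
\zeta_k(\sigma+\theta+\Delta_{km})\,\ee^{2a\sigma}=\zeta_m(\theta)\,\ee^{s_\pm\sigma}\,\omega^{k-m}\ee^{\beta\sigma}.
\]
Since $\ee^{i\Delta_{km}}=\omega^{k-m}$ runs over all $M$-th roots of unity, \eqref{def_H} becomes
\begin{equation}\label{H_split}
\HH_m(\zeta^\pm\ee^{i\theta})=\zeta_m^\pm\ee^{-i\theta}\,\frac{ag}{\pi i}\,\fp\int_{-\infty}^\infty\left(\ee^{2a\sigma}R_0(\ee^{\beta\sigma})-\ee^{s_\pm\sigma}R_1(\ee^{\beta\sigma})\right)\dd\sigma.
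\end{equation}
We therefore apply Lemma~\ref{lem_fp} to
\[
f(\sigma)\coloneqq\ee^{s\sigma}R_j(\ee^{\beta\sigma}),\qquad\tau\coloneqq\frac{2\pi i}{M\beta},\qquad\text{where}\quad0<\re s<Ma.
\]
Note that $\im\tau>0$, as $a>0$.

\emph{Quasi-periodicity.} We have $\ee^{\beta\tau}=\omega$ and $R_j(\omega w)=R_j(w)$, so $f(\sigma+\tau)=qf(\sigma)$ with $q=\ee^{s\tau}$. Here $q\neq1$, because the condition on $\re s$ excludes $s\in M\beta\Z$.

\emph{Decay.} The function $R_j$ is bounded near $w=0$. It also vanishes at infinity and is invariant under $w\mapsto\omega w$, so its Laurent series in $|w|>1$ contains only the powers $w^{-M},w^{-2M},\ldots$. Thus, uniformly in any horizontal strip, with $x=\re\sigma$,
\[
f(\sigma)=O\big(\ee^{x\re s}\big)\quad\text{as }x\to-\infty,\qquad f(\sigma)=O\big(\ee^{x(\re s-Ma)}\big)\quad\text{as }x\to+\infty.
\]

\emph{The pole.} Poles of $f$ occur only where $\ee^{M\beta\sigma}=1$, that is, on $\tau\Z$, and only $0$ lies in the strip of the lemma. The singular term at $0$ is the one with $k=0$, which gives $f$ the same principal part as
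\[
\frac{\ee^{(s+j\beta)\sigma}}{(1-\ee^{\beta\sigma})^2}=\frac{\ee^{(s+(j-1)\beta)\sigma}}{4\sinh^2(\beta\sigma/2)}
=\frac{1}{\beta^2\sigma^2}+\frac{s+(j-1)\beta}{\beta^2\sigma}+O(1).
\]

Since $(1+q)/(1-q)=\coth(-s\tau/2)$, Lemma~\ref{lem_fp} yields
\begin{equation}\label{master}
\frac{ag}{\pi i}\,\fp\int_{-\infty}^\infty\ee^{s\sigma}R_j(\ee^{\beta\sigma})\,\dd\sigma
=ag\,\frac{s+(j-1)\beta}{\beta^2}\coth\left(-\frac{\pi is}{M\beta}\right).
\end{equation}
The choice $j=0$, $s=2a$ is allowed because $M\geq3$, and by \eqref{def_c} it makes the right-hand side equal to $c_0$. The choice $j=1$, $s=s_\pm$ is allowed for every $\alpha$, as $\re s_\pm=a$, and it gives $c^\pm$. Inserting these values into \eqref{H_split} proves the proposition. \qed

\section{Verifying the geometric condition}\label{sec_cond}

Here we prove Theorem~\ref{thm_main}(ii), by showing that the triangle with vertices $c_0$, $c^-$, $c^+$ has an almost right angle at $c^-$. Let $\kappa\coloneqq\pi/M$, $u\coloneqq a/(a+i)$ and $h(z)\coloneqq z\cot(\kappa z)$. As $\coth(-iz)=i\cot z$, we can write \eqref{def_c} as
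\[
c_0=igu\,(2u-1)\cot(2\kappa u),\qquad c^\pm=igu\,h(u\pm2i\alpha u).
\]
We now let $(1/a,\alpha)\to(0,0)$ jointly, so that $u\to1$. Since $0<2\kappa<\pi$, the functions $h(z)$ and $\cot(2\kappa z)$ are holomorphic near $z=1$, and hence
\[
\frac{c^--c_0}{igu}\to\cot\kappa-\cot2\kappa=\frac1{\sin2\kappa},\qquad
\frac{c^+-c^-}{igu\,\alpha}\to4i\,h'(1)=-2i\,\frac{2\kappa-\sin2\kappa}{\sin^2\kappa}.
\]
Because $P=|c^--c_0|^2+(c^--c_0)^*(c^+-c^-)$, it follows that
\[
\frac{\im P}{g^2|u|^2\alpha}\to-\frac{2\,(2\kappa-\sin2\kappa)}{\sin2\kappa\,\sin^2\kappa}<0.
\]
The quotient on the left depends only on $a$, $\alpha$ and $M$. Therefore $\im P<0$ whenever $1/a$ and $\alpha$ are both smaller than some $\ve_0(M)>0$, which completes the proof of Theorem~\ref{thm_main}. \qed

\end{document}
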